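\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Question}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\ent}{Ent}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Isoperimetry and Concentration in the Associahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The associahedron is the graph of triangulations of a convex $(n+2)$-gon, joined by flips.
We solve two isoperimetric problems for this graph up to absolute constant factors.

The first concerns edge boundaries.
Among sets that contain at most a fraction $e^{-p}\le 1/2$ of the triangulations, the least number of boundary edges per element has order $p^{3/2}/\sqrt n$.
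In particular the edge expansion is $\Theta(1/\sqrt n)$, which closes the gap left by Eppstein and Frishberg.

The second concerns distances.
For $p$ above an absolute constant, the largest distance between two sets of density at least $e^{-p}$ has order $\sqrt{np\log(2+n/p)}$.
This has the following consequences.
\begin{itemize}
\item The spread and the subgaussian constant of the associahedron are $\Theta(n\log n)$.
\item The same holds for noncrossing partitions. As a result, the concentration of midpoints that Ollivier and Villani use in the hypercube fails in the symmetric group.
\end{itemize}
\end{abstract}

\section{Motivation}

A triangulation of a convex polygon with $N=n+2$ vertices has $n$ triangles and $n-1$ diagonals.
A \emph{flip} replaces a diagonal by the other diagonal of the quadrilateral around it.
The \emph{associahedron} $\A_n$ is the graph whose vertices are the triangulations and whose edges are the flips; it is also the rotation graph of binary trees \cite{STT}.
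It is $(n-1)$-regular, it has $C_n=\frac1{n+1}\binom{2n}{n}$ vertices, and its diameter is at most $2n-2$.

These parameters resemble those of a hypercube, where the isoperimetric problems have exact solutions.
For $\A_n$ even the orders of magnitude have been unknown, and our purpose is to determine them.
Throughout, $\mu$ is the uniform probability measure, logarithms are natural, and the constants implicit in $\lesssim$, $\gtrsim$, and $\asymp$ are absolute.

\subsection{Background: edge expansion}

Let $\partial S$ be the set of edges with exactly one endpoint in $S$.
For $\log 2\le p\le\log C_n$, the \emph{edge-isoperimetric profile} is
$$h_n(p)=\min\left\{\frac{|\partial S|}{|S|}: 0<\mu(S)\le e^{-p}\right\},$$
and $h_n(\log 2)$ is the \emph{edge expansion}.

Interest in this quantity comes from the random walk by flips.
Molloy, Reed, and Steiger \cite{MRS} proved that the walk mixes in polynomial time, and McShine and Tetali \cite{MT} improved the polynomial.
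Eppstein and Frishberg obtained the next improvement by locating the expansion within a logarithmic factor.

\begin{theorem}[\cite{EF}]\label{EF theorem}
For $n\ge2$ we have $\frac1{\sqrt n\log n}\lesssim h_n(\log2)\lesssim\frac1{\sqrt n}$.
\end{theorem}

Their lower bound comes from a multicommodity flow.
Alev, Frishberg, Sarantis, and Tetali \cite{AFST} recently studied the average congestion of that flow, and deduced a logarithmic Sobolev inequality and faster mixing.
We show that the upper bound in Theorem \ref{EF theorem} is the truth, and we find the rest of the profile as well.

\medskip
\textbf{Theorem \ref{edge profile}} \textit{
For $n\ge2$ and $\log2\le p\le\log C_n$, we have $h_n(p)\asymp p^{3/2}/\sqrt n$.
}

\subsection{Background: concentration of measure}

A function $f$ on a finite metric space $G$ is \emph{Lipschitz} if $|f(x)-f(y)|\le d(x,y)$.
Following Alon, Boppana, and Spencer \cite{ABS} and Bobkov, Houdr\'e, and Tetali \cite{BHT}, we give $G$ the uniform measure and set
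$$c^2(G)=\max_f\var(f),\qquad L_G(t)=\max_f\log\E e^{t(f-\E f)},$$
with both maxima over Lipschitz $f$.
These are the \emph{spread} and the \emph{log-moment function}.
The \emph{subgaussian constant} is $\sigma^2(G)=\sup_{t>0}2L_G(t)/t^2$, and it is at least $c^2(G)$.

The diameter gives $\sigma^2(\A_n)\lesssim n^2$, and we know of no earlier bound of smaller order.
In the other direction, Fill, Janson, and Wagner \cite{FJW} found variance of order $n\log n$ for sums of imaginary powers of subtree sizes in random trees.
A rotation changes such a sum by a bounded amount, so $c^2(\A_n)\gtrsim n\log n$ is implicit in their work.
We prove that no Lipschitz function fluctuates more, and we determine the behavior of rare sets.
Let $D_n(p)$ be the largest distance between two subsets of $\A_n$ that each have measure at least $e^{-p}$.

\medskip
\textbf{Theorem \ref{distance profile} and Corollary \ref{spread}} \textit{
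There is a constant $p_0$ such that
$$D_n(p)\asymp\sqrt{np\log(2+n/p)}$$
for $p_0\le p\le\log C_n$.
Moreover, $c^2(\A_n)\asymp\sigma^2(\A_n)\asymp n\log n$ for $n\ge2$.
}
\medskip

The logarithm matters for discrete curvature.
Ollivier and Villani \cite{OV} derived a curved Brunn--Minkowski inequality for the hypercube from the fact that the midpoints of two vertices at distance $n$ form a space with subgaussian constant $O(n)$.
Neeranartvong, Novak, and Sothanaphan \cite{NNS} carried this method to the symmetric group with the transposition metric, and reduced the optimal curvature bound to a conjectured concentration inequality.
In that setting the midpoints of the identity and an $n$-cycle are noncrossing partitions.

\medskip
\textbf{Theorem \ref{midpoints}} \textit{
For large odd $n$, the set of midpoints of the identity and an $n$-cycle has two subsets, each of density bounded below, at distance $\gtrsim\sqrt{n\log n}$.
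}
\medskip

Thus the analogue of the Lipschitz estimate in \cite{OV} is false.
The Brunn--Minkowski argument needs concentration only for a set of midpoints and its dual, and we make no claim about that special case.

\subsection{Common theme}

The triangulations that contain a given triangle form a Cartesian product of three smaller associahedra.
Entropy and the log-moment function both behave well under products, so each problem reduces to measuring the effect of revealing one large triangle.
This is the pattern of the induction for permutations in \cite{BHT}, and a decomposition of $\A_n$ by a central triangle appears in \cite{MRS}.
The main work is to show, in two different senses, that one triangle costs $\sqrt n$.
Over smaller and smaller polygons these costs form a geometric series in the edge problem.
In the distance problem their squares add, and every scale contributes $n$.
The extremal examples for both problems come from two families of diagonals that cross each other.

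\section{Edge Boundaries}

\subsection{Background}

The \emph{chords} of a triangulation are its diagonals together with the sides of the polygon.
An \emph{arc} is a set of at least two consecutive vertices that omits some vertex, and its \emph{length} is its number of sides.
We write $|uv|$ for the distance between vertices $u$ and $v$ along the boundary.

An arc of length $a$ and the chord joining its ends bound a \emph{pocket}.
The pocket has $\kappa_a=C_{a-1}\asymp4^aa^{-3/2}$ triangulations, each with $a-1$ triangles.
Hence if $k\in\{2,3,4\}$ vertices cut the boundary into pieces of lengths $a_1,\dots,a_k$, then
\begin{equation}\label{polygon count}
\frac{\kappa_{a_1}\cdots\kappa_{a_k}}{C_n}\asymp\left(\frac N{a_1\cdots a_k}\right)^{3/2}.
\end{equation}
For $k=2,3$ this is the probability that a uniform triangulation $T$ contains the given chord or triangle.
For $k=4$ it is the number of flips in the given quadrilateral, divided by $C_n$.

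The \emph{apex} of a triangulated pocket of length $a\ge2$ is the third vertex of the triangle on its bounding chord.
For a uniform triangulation of the pocket, the apex is $i$ steps from the start of the arc with probability
\begin{equation}\label{apex probability}
\rho_i=\frac{\kappa_i\kappa_{a-i}}{\kappa_a}\gtrsim\min\{i,a-i\}^{-3/2}.
\end{equation}

For a function $f$ on the vertices of a graph $G$, let
$$\En(f)=\frac1{|V(G)|}\sum_{xy\in E(G)}|f(x)-f(y)|.$$
For $f\ge0$ let $\ent(f)=\E(f\log f)-(\E f)\log\E f$.
On a Cartesian product, $\En(f)$ is the sum over the factors of the average of $\En$ along copies of that factor, and $\ent(f)$ is at most the corresponding sum \cite{L}.

A \emph{forest} with $k$ trees on an arc is obtained by cutting the arc into $k$ consecutive subarcs and triangulating their pockets.
The $k+1$ ends of the subarcs are \emph{visible}, and the $k$ bounding chords are the \emph{top} chords.
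For any arc $I$, the chords of $T$ with both ends in $I$ form a forest $T|_I$.

\begin{lemma}\label{independent forests}
Let $I_1,\dots,I_r$ be arcs, any two of which share at most one vertex.
Given their numbers of trees, the forests $T|_{I_1},\dots,T|_{I_r}$ are independent and uniform.
In particular, their joint law does not change when one of them is reflected in its arc.
\end{lemma}
\begin{proof}
Delete the vertices of the arcs that are not visible.
Then $T$ is equivalent to the $r$ forests together with a triangulation of the remaining polygon in which no diagonal has both ends in one arc.
The number of such triangulations depends only on the numbers of trees.
\end{proof}

\subsection{The apex of a pocket}

The next lemma is a dual form of the recursive flow of Eppstein and Frishberg \cite{EF}, and inequality (\ref{large matching}) is theirs.
We give a proof in the form that we need.

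\begin{lemma}\label{apex lemma}
Regard the polygon as a pocket over one of its sides, and let $R$ be its apex.
If $\theta$ takes values in an interval of length $M$, then every $f$ on $\A_n$ satisfies $|\cov(\theta(R),f)|\le M\En(f)$.
In particular,
$$\sum_i\rho_i\,\bigl|\E(f\mid R=i)-\E f\bigr|\le2\En(f).$$
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial.
Label the vertices $0,\dots,a$, so that the chosen side joins $0$ to $a$.
For $i\ne j$, let $\Omega_{ij}$ be the event that $R=i$ and that $j$ is the apex of the resulting pocket that contains it.
For $i<j$, a flip in the quadrilateral $\{0,i,j,a\}$ matches $\Omega_{ij}$ with $\Omega_{ji}$.
Their common measure satisfies
\begin{equation}\label{large matching}
q_{ij}=q_{ji}=\frac{\kappa_i\kappa_{j-i}\kappa_{a-j}}{\kappa_a}\ge\rho_i\rho_j.
\end{equation}
Indeed, this says that $\kappa_a/\kappa_{a-i}\ge\kappa_j/\kappa_{j-i}$, which holds because $\kappa_{b+1}/\kappa_b=(4b-2)/(b+1)$ increases with $b$.

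Let $g_i=\E(f\mid R=i)$ and $g_{ij}=\E(f\mid\Omega_{ij})$.
The covariance is $\sum_{i<j}\rho_i\rho_j(\theta_i-\theta_j)(g_i-g_j)$, which equals
$$\sum_{i<j}\rho_i\rho_j(\theta_i-\theta_j)(g_{ij}-g_{ji})+\sum_i\rho_i\sum_{j\ne i}\frac{q_{ij}}{\rho_i}\,\theta^{(i)}_j(g_{ij}-g_i),$$
where $\theta^{(i)}_j=(\theta_j-\theta_i)\rho_i\rho_j/q_{ij}$.
By (\ref{large matching}), the first sum is bounded in absolute value by $M$ times the contribution to $\En(f)$ of the flips that change $R$.

For fixed $i$, the numbers $\theta_j-\theta_i$ lie in an interval of length $M$ that contains $0$.
By (\ref{large matching}), so do the numbers $\theta_j^{(i)}$.
The part of the inner sum with $j$ in one of the two pockets is the covariance, given $R=i$, of $f$ with $\theta^{(i)}$ evaluated at the apex of that pocket.
We apply induction in this pocket and average over the other one.
This bounds the second sum by $M$ times the contribution of the flips that preserve $R$.
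The last assertion follows by taking $\theta_i\in\{-1,1\}$ to be the sign of $g_i-\E f$.
\end{proof}

\subsection{Median triangles}

Given three distinct sides of the polygon, exactly one triangle of $T$ has one of them in each of its three arcs.
We call it their \emph{median}.
Aldous \cite{A2} used medians of random points to describe the self-similarity of continuum random trees and triangulations.

For a triangle $\Delta$ with arcs of lengths $a,b,c$, let $w(\Delta)=abc/\binom N3$.
Then $\sum_{\Delta\in T}w(\Delta)=1$ for every $T$.
Let $\Omega_\Delta$ be the subgraph of $\A_n$ induced by the triangulations that contain $\Delta$.
If $T$ and the three sides are uniform and independent, then the median has law
\begin{equation}\label{median law}
P(\Delta)=w(\Delta)\mu(\Omega_\Delta)\asymp N^{-3/2}(abc)^{-1/2}\ge N^{-3},
\end{equation}
and given the median $\Delta$, the triangulation is uniform on $\Omega_\Delta$.

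Fix a function $f$ on $\A_n$.
Let $g(\Delta)$ be its mean on $\Omega_\Delta$, and let $\En_\Delta(f)$ be $\En$ of its restriction to that graph.
We have
\begin{equation}\label{energy splits}
\sum_\Delta P(\Delta)\En_\Delta(f)=\frac1{C_n}\sum_{TT'\in E(\A_n)}|f(T)-f(T')|\sum_{\Delta\in T\cap T'}w(\Delta)\le\En(f).
\end{equation}
We first bound the change in $g$ when one vertex of the median moves.

\begin{lemma}\label{move one vertex}
Let $1\le s\le N$ be an integer.
In the following, $x\ne y$, and $u,v$ are vertices outside $\{x,y\}$ with $|uv|\le s$.\\
(1) For fixed $v,x,y$, we have $\frac1s\sum_uP(uxy)\lesssim P(vxy)$.\\
(2) We have $\frac1s\sum_{x,y,u,v}P(uxy)\,|g(uxy)-g(vxy)|\lesssim\sqrt s\,\En(f)$.
\end{lemma}
\begin{proof}
Let $\delta(u)=\min\{|ux|,|uy|\}$.
If $a,b$ are the lengths of the two arcs of $uxy$ that meet at $u$, then $\delta(u)=\min\{a,b\}$ and $abc=c(N-c)\frac{ab}{a+b}$.
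The factor $c(N-c)$ depends only on $x$ and $y$.
So by (\ref{median law}) there is a function $\phi$ such that
\begin{equation}\label{one variable}
P(uxy)\asymp\phi(x,y)\,\delta(u)^{-1/2}.
\end{equation}

(1) If $\delta(v)\ge2s$, then $\delta(u)\ge\delta(v)/2$ in every term.
Otherwise we use that $\delta$ takes each value at most four times, which gives $\frac1s\sum_u\delta(u)^{-1/2}\lesssim s^{-1/2}\lesssim\delta(v)^{-1/2}$.

(2) For a vertex $v$ not on $\Delta$, let $\Omega_{\Delta,v}\subseteq\Omega_\Delta$ be the event that $v$ is the apex of its pocket.
Let $\rho(\Delta,v)$ be its probability given $\Omega_\Delta$, and let $g(\Delta,v)$ be the mean of $f$ on it.
Lemma \ref{apex lemma}, applied in each pocket of $\Delta$, and (\ref{energy splits}) give
\begin{equation}\label{apex cost}
\sum_{\Delta,v}P(\Delta)\rho(\Delta,v)\,|g(\Delta,v)-g(\Delta)|\le2\En(f).
\end{equation}

Now take $u\ne v$, and write $\Delta=uxy$ and $\Delta'=vxy$.
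We claim that
\begin{equation}\label{two weights}
s^{-3/2}P(\Delta)\lesssim\min\{P(\Delta)\rho(\Delta,v),\;P(\Delta')\rho(\Delta',u)\}.
\end{equation}
The first bound is (\ref{apex probability}), since $|uv|\le s$.
For the second, let $\eta=\min\{\delta(u),|uv|\}$, so that $\rho(\Delta',u)\gtrsim\eta^{-3/2}$.
We have $\delta(v)/\delta(u)\le1+s/\delta(u)\le2s/\eta$.
Thus (\ref{one variable}) gives $s^{-3/2}P(\Delta)\lesssim s^{-1}\eta^{-1/2}P(\Delta')\le\eta^{-3/2}P(\Delta')$, as claimed.

The difference $|g(\Delta)-g(\Delta')|$ is at most
$$|g(\Delta)-g(\Delta,v)|+|g(\Delta,v)-g(\Delta',u)|+|g(\Delta',u)-g(\Delta')|.$$
Multiply by $s^{-3/2}P(\Delta)$ and sum over $x,y,u,v$.
By (\ref{apex cost}) and (\ref{two weights}), the first and third terms contribute $O(\En(f))$.
Each of $\Omega_{\Delta,v}$ and $\Omega_{\Delta',u}$ is the event that $T$ contains the quadrilateral $\{u,v,x,y\}$ with a specified diagonal.
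So the two events are equal, or they are matched by the flips in that quadrilateral.
Since $P(\Delta)\rho(\Delta,v)\le\mu(\Omega_{\Delta,v})$, the weighted middle term is at most a constant times the contribution of those flips to $\En(f)$.
Each quadrilateral occurs at most $24$ times, and (2) follows.
\end{proof}

The next proof compares $g$ with its local averages, in the manner of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{entropy of the median}
If $f\ge0$ and $\E f=1$, then the entropy of $g$ under $P$ satisfies $\ent_P(g)\lesssim\log(1+\sqrt n\,\En(f))$.
\end{lemma}
\begin{proof}
Draw $\Delta$ from $P$ and order its vertices at random.
Move each vertex in turn to a uniform position within distance $s$ of itself that is not occupied by the other two, and call the result $\Delta^*$.
Each move has between $s/3$ and $N$ options, including staying in place.
By Lemma \ref{move one vertex}(1), the law of the ordered triple remains at most a constant times $P$.
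Three applications of Lemma \ref{move one vertex}(2) now give
\begin{equation}\label{smoothing}
\E|g(\Delta)-g(\Delta^*)|\lesssim\sqrt s\,\En(f).
\end{equation}

Suppose first that $s=N$.
Given $\Delta$, every triangle is reached with probability at least $N^{-3}$, since the vertices that it shares with $\Delta$ may stay in place.
Let $m$ be the unweighted average of $g$ over all triangles.
Because $\E_Pg=1$, we get
\begin{equation}\label{global smoothing}
\E_P|g-1|\le2\,\E_P|g-m|\lesssim\sqrt n\,\En(f).
\end{equation}

For general $s$, every triangle is reached with probability at most $6(3/s)^3$.
By (\ref{median law}) there is a constant $K_0\ge1$ such that $\E(g(\Delta^*)\mid\Delta)\le K_0(N/s)^3$ and $g\le K_0N^3$.
Let $\xi=\sqrt n\,\En(f)$.
We claim that
\begin{equation}\label{tail of g}
\E_P(g-\lambda)_+\lesssim\min\{1,\xi\lambda^{-1/6}\}\qquad\mbox{for all }\lambda\ge1.
\end{equation}
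The bound by $1$ is clear.
For $\lambda\le K_0$ we use (\ref{global smoothing}), and for $\lambda>K_0N^3$ the left side is zero.
In the remaining range take $s=\lceil N(K_0/\lambda)^{1/3}\rceil$.
Then $\E(g(\Delta^*)\mid\Delta)\le\lambda$, so (\ref{smoothing}) proves the claim.

Finally, $z\log z\le(z-1)_++\int_1^\infty(z-\lambda)_+\,d\lambda/\lambda$ for $z\ge0$, with equality for $z\ge1$.
By (\ref{tail of g}), the entropy is $O(\xi)$ when $\xi\le1$ and $O(1+\log\xi)$ when $\xi>1$.
\end{proof}

\subsection{An entropy inequality}

\begin{theorem}\label{entropy inequality}
For every $f\ge0$ on $\A_n$ and every real $\ell>0$,
$$\ent(f)\lesssim\sqrt\ell\,\En(f)+\frac n\ell\,\E f.$$
\end{theorem}
\begin{proof}
Fix $\ell$, and for a large constant $K$ define
$$\alpha(x)=\min\{\sqrt x,\ell/\sqrt x\},\qquad A(x)=K\int_0^x\alpha(y)\frac{dy}y\le4K\sqrt\ell.$$
Let $Q(f)=\En(f)+\ell^{-3/2}n\,\E f$.
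We prove by induction on $n$ that $\ent(f)\le A(n)Q(f)$.
The entropy is zero when $n\le1$, so let $n\ge2$ and normalize to $\E f=1$.

Write $\xi=\sqrt n\,\En(f)$.
If $n\le\ell$, then $\log(1+\xi)\le\alpha(n)\En(f)$.
If $n>\ell$, then
$$\log(1+\xi)\le\log(n/\ell)+\xi\ell/n\le\sqrt{n/\ell}+\alpha(n)\En(f)=\alpha(n)Q(f).$$
In both cases Lemma \ref{entropy of the median} gives $\ent_P(g)\le K_1\alpha(n)Q(f)$ for an absolute constant $K_1$.

Let $n_\Delta$ be the largest number of triangles in a pocket of $\Delta$.
Since $\Omega_\Delta$ is a product of three smaller associahedra, the chain rule for entropy and the induction hypothesis give
\begin{equation}\label{chain rule}
\ent(f)\le\ent_P(g)+\sum_\Delta P(\Delta)A(n_\Delta)\left(\En_\Delta(f)+\ell^{-3/2}n\,g(\Delta)\right).
\end{equation}
Consider the probability that three random distinct sides are pairwise at cyclic distance at least $N/6$.
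It is positive for every $N\ge3$ and tends to $1/4$, so it is at least some $\gamma>0$.
On this event each arc of the median omits at least $N/6+1$ sides, and therefore $n_\Delta\le5N/6-2\le5n/6$.
So for every $T$,
$$\sum_{\Delta\in T}w(\Delta)A(n_\Delta)\le A':=(1-\gamma)A(n)+\gamma A(5n/6).$$
Exchanging the order of summation as in (\ref{energy splits}), we see that the sum in (\ref{chain rule}) is at most $A'Q(f)$.

On $[5n/6,n]$ we have $\alpha\ge\sqrt{5/6}\,\alpha(n)$.
Hence $A(n)-A'\ge K_1\alpha(n)$ once $K$ is a large enough absolute constant, and the induction is complete.
\end{proof}

\subsection{Tightness of the edge bound}

Let $J$ be an arc with $4s$ vertices, divided into consecutive quarters $V_1,V_2,V_3,V_4$.
Let $X_J$ count the chords of $T$ between $V_1$ and $V_3$, and let $X_J'$ count those between $V_2$ and $V_4$.
Chords of the two kinds cross, and so
\begin{equation}\label{crossing}
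X_JX_J'=0.
\end{equation}
Reflecting the forest $T|_J$ exchanges $X_J$ and $X_J'$.

\begin{theorem}\label{edge profile}
For $n\ge2$ and $\log2\le p\le\log C_n$, we have $h_n(p)\asymp p^{3/2}/\sqrt n$.
\end{theorem}
\begin{proof}
If $0<\mu(S)\le e^{-p}$, then Theorem \ref{entropy inequality} applied to the indicator of $S$ gives $p\le K(\sqrt\ell\,|\partial S|/|S|+n/\ell)$ for a constant $K$.
The choice $\ell=2Kn/p$ proves the lower bound.

For the upper bound, let $r=\lceil K'p\rceil$ for a large constant $K'$.
If $r>N/8$, then a single triangulation has $n-1\lesssim p^{3/2}/\sqrt n$ boundary edges.
Otherwise let $s=\lfloor N/(8r)\rfloor$, and choose disjoint arcs $J_1,\dots,J_r$ with $4s$ vertices each.
Let $Z_b$ and $Z_b'$ be the indicators of $X_{J_b}>0$ and $X'_{J_b}>0$.
The values of $Z=(Z_1,\dots,Z_r)$ divide $\A_n$ into cells, and we will show that one of the cells is the desired set.

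\textbf{Step 1:} the cells of measure at most $e^{-p}$ have total measure bounded below.
In $J_b$ there are $s^3$ triangles with one vertex in each of $V_1,V_2,V_3$, and each has probability $\gtrsim s^{-3}$ by (\ref{polygon count}).
At most one of them occurs in $T$, since it must be the median of the three sides that follow $V_1$, $V_2$, and $V_3$.
Thus $\E Z'_b\ge2\gamma$ for a constant $\gamma>0$.
By (\ref{crossing}), the variable $M=\sum_b(Z_b+Z_b')$ is at most $r$, and therefore $\Prob(M\ge\gamma r)\ge\gamma$.

Condition on the set of $b$ with $Z_b+Z'_b=1$.
By Lemma \ref{independent forests}, the corresponding $Z_b$ are independent fair bits.
So each cell meets the event $M\ge\gamma r$ in measure at most $2^{-\gamma r}$.
At most $e^p$ cells have measure above $e^{-p}$, and $e^p2^{-\gamma r}\le\gamma/2$ when $K'$ is large.
The other cells then have total measure at least $\gamma/2$.

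\textbf{Step 2:} the number of flips that change $Z_b$ is $O(C_n/\sqrt s)$.
Let $V_0$ be the set of all vertices of the polygon outside $V_2\cup V_3\cup V_4$.
If a flip removes the last chord between $V_2$ and $V_4$, then no side of its quadrilateral is such a chord.
So the quadrilateral has one vertex in each of $V_0,V_2,V_3,V_4$.
One of its four arcs has length at least $N/4$.
By (\ref{polygon count}), the quadrilateral carries $O(C_n(a_1a_2a_3)^{-3/2})$ flips, where $a_1,a_2,a_3$ are the lengths of the other three arcs in order.

Fix which arc is the long one, and let $U,U'$ be the two classes that contain the ends $x,y$ of the middle arc.
Say that $x$ is the $i$-th vertex of $U$ counting from the end next to $U'$, and that $y$ is the $j$-th vertex of $U'$ counting from the end next to $U$.
Then $a_2=i+j-1\ge\sqrt{ij}$, while $a_1\ge|U|+1-i$ and $a_3\ge|U'|+1-j$.
Summing first over $a_1$ and $a_3$, we find that $\sum(a_1a_2a_3)^{-3/2}$ is at most a constant times
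$$\sum_{i=1}^{|U|}\frac{i^{-3/4}}{\sqrt{|U|+1-i}}\;\sum_{j=1}^{|U'|}\frac{j^{-3/4}}{\sqrt{|U'|+1-j}}\lesssim(|U||U'|)^{-1/4}\le s^{-1/2}.$$

By Step 2, the boundaries of all the cells have total size $O(rC_n/\sqrt s)$.
By Step 1, some nonempty cell $S$ with $\mu(S)\le e^{-p}$ has $|\partial S|/|S|\lesssim r/\sqrt s\lesssim p^{3/2}/\sqrt n$.
\end{proof}

\section{Distances Between Sets}

\subsection{Background}

We write $L_n$ for the log-moment function of $\A_n$.
Alon, Boppana, and Spencer \cite{ABS} showed that $L_{G\square H}=L_G+L_H$ for Cartesian products.
We also use Hoeffding's lemma: if $\E Y=0$ and $|Y|\le M$, then $\log\E e^{tY}\le M^2t^2/2$.

Suppose that $S$ and $S'$ have measure at least $e^{-p}$ and are at distance $D$.
For $f=d(\cdot,S)$ and $t>0$, we have $\E e^{t(f-\E f)}\ge e^{-p+t(D-\E f)}$ and $\E e^{-t(f-\E f)}\ge e^{-p+t\E f}$.
Multiplying these gives
\begin{equation}\label{moment to distance}
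tD_n(p)\le2p+2L_n(t).
\end{equation}

\subsection{Conditioning on a triangle}

Any two triangulations of a $k$-gon are at distance at most $2k$, since each is within $k-3$ flips of a fixed fan.
To couple two random triangulations closely, it is therefore enough to make them agree outside a polygon with few vertices.
We enlarge that polygon by opening paths to random chords.
This is a discrete relative of Aldous's line-breaking construction \cite{A1}, and its useful feature is that it forgets where it started.

\begin{lemma}\label{common forest}
Let $1\le k\le a$.
On an arc of length $a$, a uniform forest with $k$ trees and a uniform forest with one tree can be coupled so that both contain a common forest with at most $k+3\sqrt a$ trees in expectation.
\end{lemma}
\begin{proof}
Let $\nu$ be the probability measure on all forests on the arc that gives a forest with $j$ trees weight proportional to $2^j$.
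Let $\nu_k$ be $\nu$ conditioned on having at least $k$ trees.

A forest with $k$ trees has $2a-k$ chords.
To \emph{open} it, choose one chord $e$ uniformly and delete every other chord whose pocket contains $e$.
If $d$ chords are deleted, then the result has $k+d$ trees.
Each forest with $k+d$ trees arises in exactly $k2^d$ ways.
Indeed, there are $k$ choices for the $d+1$ consecutive trees that came from one tree.
That tree and the chord $e$ are then determined by $d$ choices of left or right along the path from its top chord to $e$.
It follows that opening a uniform forest with $k$ trees produces the law $\nu_k$.

Now start from a uniform forest with one tree, and open it repeatedly until an opening leaves at least $k$ trees.
Given the sequence of tree counts so far, the current forest is always uniform.
The last opening starts from some $k'\le k$ trees, and $\nu_{k'}$ conditioned on at least $k$ trees is $\nu_k$.
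So this procedure also ends with the law $\nu_k$, and we may couple the two procedures to end with the same forest.

Opening a forest with $j$ trees deletes nothing exactly when $e$ is a top chord.
Hence $\nu_j$ gives probability $j/(2a-j)$ to having exactly $j$ trees, and this is at least $1/(2\sqrt a)$ when $j\ge\sqrt a$.
The expected number of trees under $\nu_k$ is therefore at most $\max\{k,\lceil\sqrt a\rceil\}+2\sqrt a\le k+3\sqrt a$.
\end{proof}

\begin{lemma}\label{one triangle}
If $f$ is Lipschitz on $\A_n$, then $|\E(f\mid\Omega_\Delta)-\E f|\lesssim\sqrt n$ for every triangle $\Delta$.
\end{lemma}
\begin{proof}
Let $T$ be uniform on $\A_n$, and let $k_1,k_2,k_3$ be the numbers of trees in its forests on the three arcs of $\Delta$.
The top chords bound a polygon with $k=k_1+k_2+k_3$ vertices, which $T$ triangulates.
No chord of $T$ inside an arc passes over a visible vertex, so this triangulation can have ears only at the vertices of $\Delta$.
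Its dual tree has $k-2$ nodes and at most three leaves, and so it is a union of two paths in the dual tree of $T$.
The latter is a uniform binary tree with $n$ nodes, whose expected height is $O(\sqrt n)$ \cite{FO}.
Thus $\E k\lesssim\sqrt n$.

Given $k_1,k_2,k_3$, the three forests are independent and uniform by Lemma \ref{independent forests}.
A uniform $T'\in\Omega_\Delta$ consists of three independent uniform forests with one tree each.
Apply Lemma \ref{common forest} independently on the three arcs.
Then $T$ and $T'$ agree outside a polygon with at most $\E k+9\sqrt N$ vertices in expectation, and therefore $\E\,d(T,T')\lesssim\sqrt n$.
\end{proof}

\begin{theorem}\label{log moment}
For $t>0$, we have $L_n(t)\lesssim nt^2\log\left(2+\min\{n,t^{-2}\}\right)$.
\end{theorem}
\begin{proof}
Draw the polygon as a regular polygon, and fix a point very near its center that lies on no diagonal.
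The graphs $\Omega_\Delta$, for the triangles $\Delta$ that contain this point, partition $\A_n$.
Each arc of such a triangle has length at most $N/2$, so its pockets have $n_1,n_2,n_3\le n/2$ triangles.

For Lipschitz $f$, we split $f-\E f$ into $f-\E(f\mid\Omega_\Delta)$ and $\E(f\mid\Omega_\Delta)-\E f$.
The product formula applies to the first part on each $\Omega_\Delta$.
The second part has mean zero and is $O(\sqrt n)$ by Lemma \ref{one triangle}.
Using either Hoeffding's lemma or this pointwise bound, we obtain a constant $K$ such that
$$L_n(t)\le Kn\min\{t^2,t/\sqrt n\}+\max_\Delta\sum_{i=1}^3L_{n_i}(t).$$
Since $n_1+n_2+n_3<n$ and $L_0=0$, induction gives
$$L_n(t)\le\frac{Kn}{\log2}\int_{1/2}^n\min\{t^2,t/\sqrt x\}\,\frac{dx}x$$
for $n\ge1$.
The range $x>t^{-2}$ contributes at most $2t^2$ to the integral, and the theorem follows.
\end{proof}

\subsection{Tightness of the distance bound}

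\begin{theorem}\label{distance profile}
There is a constant $p_0$ such that $D_n(p)\asymp\sqrt{np\log(2+n/p)}$ for $p_0\le p\le\log C_n$.
\end{theorem}
\begin{proof}
Let $\Lambda=\log(2+n/p)$ and $t=\sqrt{p/(n\Lambda)}$.
Theorem \ref{log moment} gives $L_n(t)\le Kp$ for a constant $K$, and the upper bound follows from (\ref{moment to distance}).

For the lower bound, let $r=\min\{\lfloor p\rfloor,\lfloor N/16\rfloor\}$.
As $p_0$ is large and $p\le n\log4$, we have $r\asymp p$.
Let $2^k\ge8$ be the largest power of two that is at most $N/(2r)$, so that $k-2\asymp\Lambda$.
Choose disjoint arcs $I_1,\dots,I_r$ with $2^k$ vertices each.

Fix one of these arcs $I$.
Call $J\subsetneq I$ \emph{dyadic} if it has at least four vertices and is obtained from $I$ by repeated halving.
Let $J^*$ be the mirror image of $J$ in $I$, and set
$$Y_J=X_J-X'_J,\qquad U_J=Y_J+Y_{J^*}.$$
Reflecting $T|_I$ turns $Y_J$ into $-Y_{J^*}$, and so it changes the sign of $U_J$.
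Reflecting $T|_J$ changes the sign of $Y_J$ and fixes $Y_{J^*}$.
If $J$ has $4s$ vertices, then Lemma \ref{independent forests}, (\ref{crossing}), and (\ref{polygon count}) give
$$\E|U_J|=\tfrac12\E\bigl(|Y_{J^*}+Y_J|+|Y_{J^*}-Y_J|\bigr)\ge\E|Y_J|=\E X_J+\E X_J'\gtrsim\sqrt s.$$

Let $f_I=\sum_J\epsilon_JU_J$, where $J$ runs over the dyadic arcs contained in the first half of $I$ and $\epsilon_J\in\{-1,1\}$.
For independent uniform signs, Khintchine's inequality and convexity of the Euclidean norm give
$$\E_\epsilon\E|f_I|\gtrsim\E\Bigl(\sum_JU_J^2\Bigr)^{1/2}\ge\Bigl(\sum_J(\E|U_J|)^2\Bigr)^{1/2}\gtrsim\sqrt{2^k(k-2)}.$$
Here we used that there are $k-2$ values of $s$, with $2^k/(8s)$ arcs for each.
We fix signs for which $\E|f_I|$ is at least this average.

Let $F=\sum_bf_{I_b}$ and $W=\sum_b|f_{I_b}|$.
A chord is counted by at most one $Y_J$, because $J$ must be the smallest dyadic arc that contains both of its ends.
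Thus $F/2$ and $W/2$ are Lipschitz, and
$$\E W\gtrsim r\sqrt{2^k(k-2)}\asymp\sqrt{np\Lambda}=p/t.$$
The variable $V=t(W-\E W)/2-Kp$ satisfies $\E e^V\le1$, and hence $\E V_+^2\le2$.
Since $W\le\E W+\frac2t(Kp+V_+)$, we get $\E W^2\lesssim(\E W)^2$.
By the Paley--Zygmund inequality, $\Prob(W\ge\E W/2)\ge\gamma$ for a constant $\gamma>0$.

By Lemma \ref{independent forests}, the joint law of the $f_{I_b}$ is unchanged when any one of them changes sign.
So each of the sets $\{F\ge\E W/2\}$ and $\{F\le-\E W/2\}$ has measure at least $\gamma2^{-r}$, which is at least $e^{-p}$ when $p_0$ is large.
Their distance is at least $\E W/2$.
\end{proof}

\begin{corollary}\label{spread}
For $n\ge2$, we have $c^2(\A_n)\asymp\sigma^2(\A_n)\asymp n\log n$.
\end{corollary}
\begin{proof}
Theorem \ref{log moment} gives $\sigma^2(\A_n)\lesssim n\log n$.
For large $n$, take two sets that attain $D_n(p_0)$.
The distance to one of them is a Lipschitz function with variance $\gtrsim n\log n$.
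The remaining values of $n$ affect only the constant.
\end{proof}

\subsection{Noncrossing partitions}

A partition of $\{1,\dots,n\}$ is \emph{noncrossing} if there are no $y_1<y_2<y_3<y_4$ with $y_1,y_3$ in one block and $y_2,y_4$ in another.
We identify it with the permutation $\pi$ whose cycles are its blocks in increasing order.
The set $NC_n$ of these $C_n$ permutations inherits the transposition metric.
It consists of the points on geodesics from the identity to the cycle $(1\,2\cdots n)$ \cite{B}.
For odd $n$ the midpoints are the partitions with $(n+1)/2$ blocks.

\begin{lemma}\label{noncrossing spread}
For $n\ge2$, we have $c^2(NC_n)\asymp\sigma^2(NC_n)\asymp n\log n$.
\end{lemma}
\begin{proof}
For the upper bound we use a standard bijection.
Label the polygon $0,\dots,n+1$.
In a triangulation $T$, each $y\in\{1,\dots,n\}$ is the middle vertex of exactly one triangle; let $z(y)$ be the largest vertex of that triangle.
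Partition $\{1,\dots,n\}$ by the value of $z$.
The chords from $y$ to $z(y)$ do not cross, so the partition is noncrossing.
The value of $z$ on a block is one more than the largest element of the block.
Moreover $z$ determines $T$, because the apex over a chord $x<x'$ is the least $y>x$ with $z(y)=x'$.
So we have an injection, and hence a bijection, from $\A_n$ to $NC_n$.

A flip in the quadrilateral $a<b<c<d$ changes only $z(b)$.
It moves one element to a different block, which takes at most two transpositions.
Therefore $\sigma^2(NC_n)\le4\sigma^2(\A_n)$.

For the lower bound, let $J$ run over the dyadic intervals of $\{1,\dots,n\}$ with at least four elements.
Define $X_J$ and $X_J'$ as before, counting the pairs $i<\pi(i)$ in place of chords.
These pairs do not cross, so (\ref{crossing}) still holds.
For $i<j$ we have $\Prob(\pi(i)=j)=C_{j-i-1}C_{n-j+i}/C_n\gtrsim(j-i)^{-3/2}$, and so
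$$\var(X_J-X_J')\ge-2\cov(X_J,X'_J)=2\,\E X_J\,\E X_J'\gtrsim|J|.$$
Averaged over all signs, the variance of $\sum_J\epsilon_J(X_J-X_J')$ is thus $\gtrsim n\log n$ for $n\ge4$.
A transposition changes two values of $\pi$, and so it changes this sum by at most $4$.
\end{proof}

\begin{theorem}\label{midpoints}
There is a constant $\gamma>0$ with the following property.
For large odd $n$, the set of midpoints of the identity and an $n$-cycle has two subsets, each of density at least $\gamma$, at distance at least $\gamma\sqrt{n\log n}$.
\end{theorem}
\begin{proof}
By Lemma \ref{noncrossing spread} there is a Lipschitz $f$ on $NC_n$ with $\E f=0$, $\E f^2\asymp n\log n$, and $\E f^4\lesssim(n\log n)^2$.
H\"older's inequality gives $\E f_+=\E f_-=\frac12\E|f|\gtrsim\sqrt{n\log n}$.
Applying the Paley--Zygmund inequality to $f_+$ and $f_-$, we find two subsets of $NC_n$ of density bounded below at distance $\gtrsim\sqrt{n\log n}$.

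There are $\frac1n\binom nk\binom n{k-1}$ noncrossing partitions with $k$ blocks.
So the number of blocks has mean $(n+1)/2$ and variance $O(n)$, and there are $\Theta(C_n/\sqrt n)$ midpoints.
After discarding at most half of each set, we may assume that the number of blocks is always within $K\sqrt n$ of its mean, for a constant $K$.

Simion and Ullman \cite{SU} proved that $NC_n$, ordered by refinement, has a partition into symmetric saturated chains.
Each chain contains one midpoint, and consecutive elements of a chain differ by a transposition.
Send each element of our two sets to the midpoint on its chain.
This moves it by at most $K\sqrt n$, and each midpoint has at most $2K\sqrt n+1$ preimages.
The two images have size $\gtrsim C_n/\sqrt n$, and for large $n$ they remain at distance $\gtrsim\sqrt{n\log n}$.
\end{proof}

\subsection{Vertex boundaries}

The \emph{vertex expansion} is defined like the edge expansion, with the number of outside neighbors of $S$ in place of $|\partial S|$.
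Our results do not determine it.
Theorem \ref{edge profile} bounds it below by a constant times $n^{-3/2}$.
Growing neighborhoods around two sets that attain $D_n(p_0)$ bounds it above by a constant times $(n\log n)^{-1/2}$.
So it has smaller order than the edge expansion.

\begin{open}
Is the vertex expansion of $\A_n$ equal to $n^{-1/2+o(1)}$?
\end{open}

\begin{thebibliography}{99}

\bibitem{A1} D. Aldous, The continuum random tree I, \emph{Ann. Probab.} 19 (1991).

\bibitem{A2} D. Aldous, Recursive self-similarity for random trees, random triangulations and Brownian excursion, \emph{Ann. Probab.} 22 (1994).

\bibitem{AFST} V. L. Alev, D. Frishberg, M. Sarantis, and P. Tetali, Faster mixing for triangulations via transport flows, arXiv:2605.02067.

\bibitem{ABS} N. Alon, R. Boppana, and J. Spencer, An asymptotic isoperimetric inequality, \emph{Geom. Funct. Anal.} 8 (1998).

\bibitem{B} P. Biane, Some properties of crossings and partitions, \emph{Discrete Math.} 175 (1997).

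\bibitem{BHT} S. Bobkov, C. Houdr\'e, and P. Tetali, The subgaussian constant and concentration inequalities, \emph{Israel J. Math.} 156 (2006).

\bibitem{CS} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} 9 (1993).

\bibitem{EF} D. Eppstein and D. Frishberg, Improved mixing for the convex polygon triangulation flip walk, \emph{Proc. ICALP} (2023), arXiv:2207.09972.

\bibitem{FJW} J. A. Fill, S. Janson, and S. Wagner, Conditioned Galton--Watson trees: the shape functional, and more on the sum of powers of subtree sizes and its mean, \emph{La Matematica} 3 (2024).

\bibitem{FO} P. Flajolet and A. Odlyzko, The average height of binary trees and other simple trees, \emph{J. Comput. System Sci.} 25 (1982).

\bibitem{L} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{MT} L. McShine and P. Tetali, On the mixing time of the triangulation walk and other Catalan structures, in \emph{Randomization Methods in Algorithm Design}, DIMACS Series 43, 1999.

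\bibitem{MRS} M. Molloy, B. Reed, and W. Steiger, On the mixing rate of the triangulation walk, in \emph{Randomization Methods in Algorithm Design}, DIMACS Series 43, 1999.

\bibitem{NNS} W. Neeranartvong, J. Novak, and N. Sothanaphan, A curved Brunn--Minkowski inequality for the symmetric group, arXiv:1506.00928.

\bibitem{OV} Y. Ollivier and C. Villani, A curved Brunn--Minkowski inequality on the discrete hypercube, \emph{SIAM J. Discrete Math.} 26 (2012), arXiv:1011.4779.

\bibitem{SU} R. Simion and D. Ullman, On the structure of the lattice of noncrossing partitions, \emph{Discrete Math.} 98 (1991).

\bibitem{STT} D. Sleator, R. Tarjan, and W. Thurston, Rotation distance, triangulations, and hyperbolic geometry, \emph{J. Amer. Math. Soc.} 1 (1988).

\end{thebibliography}

\end{document}
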